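\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf \thesubsection. #1.} }
\newcommand{\tpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf \thesubsection.} {\em #1. ---} }
\newcommand{\bpf}{\par\noindent{\em Proof. }}
\newcommand{\epf}{\qed\vspace{8pt}}
\newcommand{\fg}{\mathfrak g}\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}\newcommand{\cE}{\mathcal E}
\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\de}{\delta}\newcommand{\si}{\sigma}\newcommand{\Om}{\Omega}
\newcommand{\codim}{\operatorname{codim}}\newcommand{\Ad}{\operatorname{Ad}}
\begin{document}
\title{Schubert induction and the failure of transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vakil's Schubert induction gives a sufficient condition, in any characteristic,
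for a subvariety of a Grassmannian to be generically transverse to general
intersections of Schubert varieties. We replace this condition by an exact
formula, valid for any number of arbitrary subvarieties. The excess dimension
of the tangent space to an intersection of general translates is given by a
min-plus Littlewood-Richardson rule. In particular, we obtain a necessary and
sufficient condition for generic transversality.

The formula holds on all Grassmannians in all characteristics, on cominuscule
varieties in good characteristic, on varieties of flags in $K^n$ when
$p\geq n-1$, and on every $G/P$ when $p$ exceeds the Coxeter number.
It fails for flags in $K^4$ when $p=2$.
\end{abstract}
\maketitle

\section{Introduction}

In characteristic $p$, general translates of subvarieties of a Grassmannian
can meet in a scheme that is nowhere reduced. Schubert induction \cite{V}
rules this out when all but one of the subvarieties are Schubert varieties
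and the remaining one behaves well against every Schubert variety.
Our main theorem (Theorem~\ref{main}) assumes nothing about the subvarieties,
and it runs the induction in both directions. Its consequences are stated in
Section~\ref{qa}. The theorem is proved in Section~\ref{pf}, and the
consequences are deduced in Section~\ref{app}.

\bpoint{Notation and philosophy}\label{notation}
The field $K$ is algebraically closed of characteristic $p>0$. The group $G$
is $GL(n)$, or a simply connected simple group not of type $A$. It has
Coxeter number $h$, Weyl group $W$, and opposite Borel subgroups $B$, $B^-$
meeting in $T$. The roots of $B$ are positive. Recall that $p$ is {\em good}
if it divides no coefficient of the highest root; every $p$ is good for $GL(n)$.

Let $X=G/P$, with $P\supset B$ a reduced parabolic subgroup. For a minimal
coset representative $w$, put
$$C_w=BwP/P,\qquad \Om_w=B^-wP/P,\qquad \si_w=[\overline{\Om}_w]\in A^{\ell(w)}(X).$$
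Subvarieties are irreducible and locally closed. For a subvariety $Q$, write
$[\overline Q]=\sum a_w(Q)\si_w$. In every characteristic, general translates
meet properly \cite{Kl}. So they meet if and only if the product of their
classes is nonzero, and $a_w(Q)$ is the length of $gQ\cap C_w$ for general $g$.

A {\em configuration} of subvarieties $Q_1,\dots,Q_m$ is a tuple
$(x,g_1,\dots,g_m)$ such that $x$ is a smooth point of every $g_iQ_i$.
Let $N_i\subset T^*_xX$ be the conormal spaces. The {\em defect} of the
configuration is
$$\dim\ker\Big(\bigoplus N_i\to T_x^*X\Big)
=\dim\bigcap T_x(g_iQ_i)-\Big(\dim X-\sum\codim Q_i\Big).$$
Let $\de(Q_1,\dots,Q_m)$ be the least defect of a configuration.

The configurations form a bundle $I$ over $X\times\prod Q_i^{\rm sm}$ with
fiber $P^m$. Thus $I$ is smooth and irreducible, and the least defect is
attained on a dense open set. The defect is the dimension of the cokernel of
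the differential of
$$\pi:I\to G^m .$$
Hence $\de=0$ if and only if general translates meet and are generically
transverse. Whenever general translates meet, $\de$ is the amount by which the
tangent space at a general point of their intersection is too large.

For $\ell(w)=\codim Q$, put $\de_w(Q)=\de(Q,C_w)$. These finitely many numbers
are the base case of the induction. We show that they are all one needs to
know about $Q$.

\bpoint{Sources of the methods}
Tangent spaces were used to study Schubert problems by Belkale, Kumar and
Purbhoo \cite{Be,BK,Pu}. Over $\mathbb C$, the relation between the tangent
spaces of an arbitrary subvariety and its Schubert expansion underlies the
rigidity theory of \cite{Br}. Section~\ref{large} uses Kostant's weights
\cite{Ko} and the central character projection of \cite{BGG}; weight estimates
of the kind needed there appear in \cite{FP}. Closures of the linear
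subvarieties of Section~\ref{linear} are studied in \cite{GGK}.
Lemma~\ref{cells} adapts the proof that the global nilpotent cone is isotropic
\cite{La,Gi}. Degeneration to unions of Schubert varieties, used in
Section~\ref{multpf}, is a standard device; compare \cite{S1}.

\section{Questions and answers}\label{qa}

We say that $(X,p)$ satisfies $(*)$ if one of the following holds.
\begin{enumerate}
\item[(i)] $X$ is cominuscule and $p$ is good. This includes every $G(k,n)$,
with $p$ arbitrary.
\item[(ii)] $G=GL(n)$ and $p\geq n-1$.
\item[(iii)] $p>h$.
\end{enumerate}
None of these conditions involves the degrees of the subvarieties.

\bpoint{The Kleiman-Bertini problem}
Kleiman proved that general translates are generically transverse in
characteristic $0$, and gave a counterexample on $G(2,4)$ in characteristic
$p$ \cite{Kl}. Sottile proved transversality for Schubert divisors \cite{S2},
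and Belkale \cite{Be} and Vakil \cite{V} proved it for all Schubert varieties
in Grassmannians. Vakil's generic smoothness theorem allows one further
subvariety, provided it is generically transverse to every general Schubert
variety. He asked whether two such subvarieties are generically transverse to
each other. All of this concerns sufficient conditions.

\noindent{\bf Question 1.} {\em Exactly when are general translates of
arbitrary subvarieties generically transverse?}

Define the {\em separable part} of the class of $Q$ by
$$[Q]^{\rm sep}=\sum_{\de_w(Q)=0}a_w(Q)\,\si_w .$$

\tpoint{Transversality criterion}\label{criterion}
{\em Assume $(*)$. General translates of subvarieties $Q_1,\dots,Q_m$ of $X$
have a nonempty, generically transverse intersection if and only if
$$[Q_1]^{\rm sep}\cdots[Q_m]^{\rm sep}\neq0 .$$}

The ``if'' direction is the easier one, and already gives a positive answer to
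Vakil's question. The ``only if'' direction says that inseparability in the
Schubert terms can never be cured by moving the $Q_i$. It has content even for
$m=1$: every subvariety of a Grassmannian has a nonempty transverse
intersection with some Schubert variety of complementary dimension.

\bpoint{Measuring the failure}

\noindent{\bf Question 2.} {\em When transversality fails, how large is the
tangent space?}

\tpoint{Littlewood-Richardson rule for the defect}\label{rule}
{\em Assume $(*)$. Let $Q_1,\dots,Q_m$ be subvarieties of $X$ with
$\sum\codim Q_i\leq\dim X$. Then
$$\de(Q_1,\dots,Q_m)=\min\big(\de_{w_1}(Q_1)+\dots+\de_{w_m}(Q_m)\big),$$
where the minimum is over all $w_1,\dots,w_m$ with $\ell(w_i)=\codim Q_i$ and
$\si_{w_1}\cdots\si_{w_m}\neq0$.}

For example, in the chart of $2\times2$ matrices in $G(2,4)$, let $Q$ be the
surface of matrices
$\left(\begin{smallmatrix}a&b\\a^p&b^p\end{smallmatrix}\right)$, and let $Q'$
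be its transpose. The tangent planes of $Q$ all belong to one of the two
families of Schubert planes. So its two numbers $\de_w$ are $(0,1)$, and those
of $Q'$ are $(1,0)$. Both surfaces meet general planes of both families, so
neither satisfies Vakil's hypothesis. The rule gives $\de(Q,Q)=0$ and
$\de(Q,Q')=1$.

\bpoint{Multiplicities}
If $\pi$ is dominant, the components of its geometric generic fiber are
conjugate. They have a common multiplicity $\mu(Q_1,\dots,Q_m)$, which is a
power of $p$. Otherwise put $\mu=\infty$. Thus $\mu=1$ if and only if $\de=0$.
Let $\mu_w(Q)=\mu(Q,C_w)$; when finite, it divides $a_w(Q)$. For subvarieties
of $(\PP^1)^n$, the logarithms of the analogous numbers form the Lindstr\"om
valuation of an algebraic matroid \cite{BDP,C}.

\noindent{\bf Question 3.} {\em With what multiplicity do general translates meet?}

\tpoint{Theorem}\label{mult}
{\em Suppose $p$ is good and general translates of $Q_1,\dots,Q_m$ meet.
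Let $M$ be the minimum of $\prod\mu_{w_i}(Q_i)$ over the tuples $(w_i)$ of
Theorem~\ref{rule}. Then
$$p^{\de(Q_1,\dots,Q_m)}\leq\mu(Q_1,\dots,Q_m)\leq M .$$
If $(*)$ holds and $M\leq p$, then $\mu(Q_1,\dots,Q_m)=M$.}

This is only a partial answer. We do not know whether $(*)$ implies $\mu=M$.

\bpoint{Flag varieties}
Since Grassmannians require no restriction on $p$, one might hope to replace
$(*)$ by the condition that $p$ is good. This is impossible, already in the
first case in type $A$ that $(*)$ omits.

\tpoint{Proposition}\label{counter}
{\em Theorems~\ref{criterion} and~\ref{rule} fail for $p=2$ on the variety of
incident point-plane pairs in $\PP^3$.}

We leave open whether a counterexample exists for an odd good prime.

\section{The main theorem, and its proof}\label{pf}

\bpoint{The key observation}
Specialization can only increase the defect. So degenerating a subvariety to
Schubert varieties gives upper bounds for $\de$, but no lower bounds: a reduced
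intersection may become nonreduced on every branch of the limit.

For lower bounds we use the fact that transversality is local. On a
cominuscule variety we replace each $Q_i$ by its tangent space, placed in the
big cell. Such linear subvarieties obey the Kleiman-Bertini theorem, so the
Chow ring applies to them. On other flag varieties we express a transverse
intersection as a residue, and use the center of the enveloping algebra to
split it into Schubert terms.

\tpoint{{\bf Schubert induction theorem for defects}}\label{main}
{\em \begin{enumerate}
\item[(a)] For any $X$ and $p$, any subvarieties $Q,R_1,\dots,R_s$, and any
$w$ with $\ell(w)=\codim Q$,
$$\de(Q,R_1,\dots,R_s)\leq\de_w(Q)+\de(\Om_w,R_1,\dots,R_s).$$
\item[(b)] Assume $(*)$, and let $\sum\codim Q_i\leq\dim X$. Then there are
$w_i$ with $\ell(w_i)=\codim Q_i$ such that $\si_{w_1}\cdots\si_{w_m}\neq0$ and
$$\sum\de_{w_i}(Q_i)\leq\de(Q_1,\dots,Q_m).$$
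\end{enumerate}}

We first prove (a). We then prove (b) for $\de(Q_1,\dots,Q_m)=0$ in
Sections~\ref{linear} and~\ref{large}, and reduce to that case in
Section~\ref{thicken}.

\bpoint{Proof of (a)}\label{easy}
Let $x=wP$, and let $\tau$ be a regular dominant cocharacter of $T$. Then
$T_x^*X=N^-\oplus N^+$, where $N^-$ is the conormal space of $\Om_w$ and $N^+$
is that of $C_w$. The weights of $\tau$ are negative on $N^-$ and positive
on $N^+$.

Both cells are orbits. So we may translate $Q$ to be smooth at $x$, with a
conormal space $N$ such that $\dim N\cap N^+=\de_w(Q)$. Likewise we may
translate the $R_j$ so that they form with $\Om_w$ a configuration of least
defect at $x$. Let $N'\subset N^-$ be the projection of $N$. Then
$$\lim_{t\to0}\tau(t)N=N'\oplus(N\cap N^+).$$
The space of linear relations among $N'$ and the conormal spaces of the $R_j$
has dimension at most $\de(\Om_w,R_1,\dots,R_s)$. Adding $N\cap N^+$ raises
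this by at most $\de_w(Q)$. By semicontinuity, the same bound holds for
$\tau(t)Q$ with $t$ general. \epf

\bpoint{Facts in good characteristic}\label{facts}
When $p$ is good, our groups satisfy the standard hypotheses of \cite{J1,J2}.
We use the following results (\cite[Sects.~2 and~5]{J2} for the first three,
and \cite[Sect.~9]{J1} for the last).
\begin{enumerate}
\item[{\bf (F1)}] The Lie algebra $\fg$ has a nondegenerate invariant symmetric
bilinear form. It identifies $T_x^*X$ with the Lie algebra $\fu_x$ of the
unipotent radical of the stabilizer of $x$.
\item[{\bf (F2)}] There are finitely many nilpotent orbits $O\subset\fg$. They
are stable under nonzero scalars. The orbit maps are separable, so
$T_\xi O=[\fg,\xi]$.
\item[{\bf (F3)}] Each nilpotent $\xi$ lies in the Lie algebra of the unipotent
radical of a parabolic subgroup containing the centralizer of $\xi$.
\item[{\bf (F4)}] There is an isomorphism $\chi:U(\fg)^G\to K[\ft^*]^W$ such
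that $z$ acts on any highest weight vector of weight $\lambda$ by
$\chi(z)(\lambda+\rho)$.
\end{enumerate}
Here $\rho$ is half the sum of the positive roots, except that for $GL(n)$ we
take $\rho=(n-1,\dots,1,0)$.

\bpoint{The transverse case on cominuscule varieties}\label{linear}
Assume $(*)$(i). Let $x_0$ be the base point of $X$. There is a grading
$\fg=\fu^-\oplus\fl\oplus\fu$ in degrees $-1,0,1$, with $\fu=\fu_{x_0}$.
The root subgroups give an isomorphism $\exp$ from the additive group $\fu^-$
to the unipotent radical opposite to $P$. For $A\in\fu^-$ and $\xi\in\fu$,
\begin{equation}\label{fix}
[A,\xi]=0\quad\Longrightarrow\quad\Ad(\exp A)\xi=\xi .
\end{equation}
For $GL(n)$ this holds because $\exp A=1+A$. In the other types $p\neq2$, and
$\Ad(\exp A)\xi=\xi+[A,\xi]+\frac12[A,[A,\xi]]$.

For a linear subspace $V\subset\fu^-$, call $\Lambda_V=\exp(V)x_0$ a
{\em linear subvariety}. Its tangent spaces are all translates of
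$V\subset\fu^-=T_{x_0}X$. The translate $w^{-1}C_w$ is linear, with $V$ a sum
of root spaces.

\tpoint{Lemma}\label{half}
{\em General translates of two linear subvarieties are transverse at every
common point.}

\bpf Let $N=V^\perp\cap\fu$. The conormal vectors of $\Lambda_V$ form the
constructible cone
$$L_V=\{\Ad(\exp A)\xi:\ A\in V,\ \xi\in N\}\subset\fg .$$
We claim that $\dim(L_V\cap O)\leq\frac12\dim O$ for every nilpotent orbit $O$.

Let $\Sigma$ be a component of $N\cap O$, and let $\xi\in\Sigma$ be general. Put
$$E=[\fl,\xi]\subset\fu,\qquad Z=\{A\in\fu^-:[A,\xi]=0\}.$$
The form is invariant and is nondegenerate on $\fl$, so $Z$ is the annihilator
of $E$ in $\fu^-$. Thus $\dim[\fu^-,\xi]=\dim E$. As $[\fu,\xi]=0$, we have
$T_\xi O=E\oplus[\fu^-,\xi]$, and therefore $\dim O=2\dim E$.
Since $[\fu^-,\xi]\subset\fl$, we also have $T_\xi\Sigma\subset N\cap E$. Hence
$$\dim\Sigma\leq\dim(N\cap E)=\dim E-\dim V+\dim(V\cap Z).$$
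By \eqref{fix}, the general fiber of $V\times\Sigma\to O$,
$(A,\xi)\mapsto\Ad(\exp A)\xi$, has dimension at least $\dim(V\cap Z)$.
So the image has dimension at most $\dim E$. This proves the claim.

Now take two subspaces $V,V'$ and an orbit $O\neq\{0\}$. By the claim,
$$\{(g,\xi,\xi')\in G\times(L_V\cap O)\times(L_{V'}\cap O):\ \xi=\Ad(g)\xi'\}$$
has dimension at most $\dim G$. Its nonempty fibers over $G$ have positive
dimension, because $(\xi,\xi')$ can be rescaled. So it does not dominate $G$.
There are finitely many orbits, so for general $g$ the varieties $\Lambda_V$
and $g\Lambda_{V'}$ share no nonzero conormal vector. \epf

Suppose $\de(Q_1,\dots,Q_m)=0$. Translate the $Q_i$ to be transverse at $x_0$,
and let $\Lambda_i$ be the linear subvariety with the same tangent space there
as $Q_i$. Then $\de(\Lambda_1,\dots,\Lambda_m)=0$, so
$\prod[\overline\Lambda_i]\neq0$. Choose $w_i$ with $a_{w_i}(\Lambda_i)\neq0$
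and $\prod\si_{w_i}\neq0$.

A general translate of $\Lambda_i$ meets $C_{w_i}$, and does so transversely by
Lemma~\ref{half}. Its tangent space at a point of intersection is also the
tangent space of a translate of $Q_i$. Hence $\de_{w_i}(Q_i)=0$, as required.

\bpoint{The transverse case on other flag varieties}\label{large}
Assume $(*)$(ii) or (iii); then $p$ is good. We prove the following statement.
\begin{quote}
$(\dagger)$ {\em If $\de(Q,R_1,\dots,R_s)=0$, then there is a $w$ of length
$c=\codim Q$ with $\de_w(Q)=0$ and $\de(\Om_w,R_1,\dots,R_s)=0$.}
\end{quote}
Applying $(\dagger)$ to each $Q_i$ in turn gives $\de_{w_i}(Q_i)=0$ and
$\de(\Om_{w_1},\dots,\Om_{w_m})=0$. The latter implies $\prod\si_{w_i}\neq0$.

It suffices to treat $X=G/B$. Indeed, taking preimages under the smooth map
$G/B\to G/P$ does not change defects. If $w\in W$ works for the preimages,
then $C_w\subset G/B$ meets the preimage of a translate of $Q$ transversely
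and in complementary dimension. So $C_w\to G/P$ is unramified at some point,
and $w$ is minimal in its coset. This $w$ then works on $G/P$.

{\em Weights.} The $B$-module $\bigwedge^c(\fg/\fb)^*$ has a basis of weight
vectors indexed by the sets of $c$ positive roots. The weight $\theta$ of a
basis vector is the sum of the set. Call $\theta$ {\em extreme} if
$\rho-\theta\in W\rho$. As the set ranges over all subsets of the positive
roots, the weights $\rho-\theta$ form a $W$-stable multiset in the convex hull
of $W\rho$, in which $\rho$ occurs once \cite{Ko}. So each extreme weight
occurs once. It belongs to an inversion set $\{\alpha>0:w\alpha<0\}$ with
$\ell(w)=c$. Call the corresponding basis vector $v_w$.

At the base point, $v_w$ spans the top exterior power of the conormal space of
$w^{-1}\Om_w$. A subvariety of codimension $c$ with conormal space $N$ there is
transverse to $w^{-1}C_w$ if and only if $\bigwedge^cN$ has a nonzero
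$v_w$-coordinate.

For a $B$-module $M$, let $\cE(M)$ be the sheaf of sections of $G\times^BM$.
The Lie algebra $\fg$ acts on it, functorially in $M$.

\tpoint{Lemma}\label{center}
{\em There is a $z\in U(\fg)^G$ that acts as $1$ on $\mathcal O_X$, and as $0$
on the line bundle $\cE(\theta)$ for every non-extreme weight $\theta$ of
$\bigwedge^c(\fg/\fb)^*$.}

\bpf Local sections of $\cE(\theta)$ are functions on open subsets of $G$. For
the right action of $\fg$ they are highest weight vectors of weight $-\theta$.
The left and right actions of $U(\fg)^G$ agree up to the antipode, and
$K[\ft^*]^W$ separates $W$-orbits. By {\bf (F4)}, it therefore suffices to show
that if $\nu=\rho-\theta$ is congruent modulo $p$ to an element of $W\rho$,
then $\nu\in W\rho$. Here we let $\theta$ be any sum of distinct positive
roots, so by $W$-symmetry we may assume $\nu\equiv\rho$.

For $GL(n)$, the entries of $\nu$ lie in $[0,n-1]$ and have the same sum as
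those of $\rho$. As $p\geq n-1$, either $\nu=\rho$, or $\nu$ is obtained from
$\rho$ by exchanging the entries $0$ and $n-1$.

In the other types, $p>h$ does not divide the index of the root lattice in the
weight lattice. So $\rho-\nu=p\beta$ with $\beta$ in the root lattice. If
$\beta\neq0$, then $\beta$ is not conjugate to a minuscule weight, so
$\langle\beta,\alpha^\vee\rangle\geq2$ for some root $\alpha$. This gives
$2p\leq\langle\rho-\nu,\alpha^\vee\rangle\leq2(h-1)$, which is false. \epf

\noindent{\em Proof of $(\dagger)$.}
The case $c=0$ is trivial. Translate the subvarieties to be transverse at a
point $x$. On a small affine neighborhood $U$ of $x$, they are closed and
smooth, the $R_j$ are mutually transverse, and the ideal of $Q$ is generated by
$f_1,\dots,f_c$. Shrinking $U$, choose a smooth $c$-dimensional subvariety
$Y\subset U\cap\bigcap R_j$ through $x$ on which the $f_i$ are local
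coordinates at $x$.

Put $f=f_1\cdots f_c$, and consider the local cohomology module
$$H(M)=\Gamma(U_f,\cE(M))\Big/\sum_i\Gamma(U_{f/f_i},\cE(M)).$$
It is a $\fg$-module. The functor $H$ is exact, because exact sequences of
vector bundles on $U$ split. Write $H^j=H(\bigwedge^j(\fg/\fb)^*)$. The
exterior derivative and contraction with vector fields descend to the $H^j$,
and $\fg$ acts on them by Lie derivatives.

Define $\operatorname{Res}:H^c\to K$ as follows. Restrict a form to $Y$, expand
it at $x$ as a Laurent series in the $f_i$, and take the coefficient of
$$\omega=\frac{df_1\wedge\dots\wedge df_c}{f_1\cdots f_c}.$$
This is well defined. It vanishes on $dH^{c-1}$, since a derivative with
respect to $f_i$ has no term in $f_i^{-1}$. The class $\omega\in H^c$ is closed,
and $\operatorname{Res}\omega=1$.

Take $z$ from Lemma~\ref{center}. It fixes the constant function $1$, so
$z^r-1\in U(\fg)\fg$ for every $r$. By Cartan's formula, $\fg$ sends closed
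forms to exact forms. Hence
\begin{equation}\label{res}
\operatorname{Res}(z^r\omega)=1\quad\text{for all }r\geq0 .
\end{equation}

Let $M\subset\bigwedge^c(\fg/\fb)^*$ be the span of the lines $\bigwedge^cN$,
where $N$ runs over the conormal spaces at the base point of those translates
of $Q$ that are smooth there. This is a $B$-submodule. The image of
$df_1\wedge\dots\wedge df_c$ in $\cE(\bigwedge^c(\fg/\fb)^*/M)$ vanishes along
$Q$, so its coefficients lie in $(f_1,\dots,f_c)$. Therefore $\omega\in H(M)$.

Let $M'\subset M$ be the $B$-submodule generated by those $v_w$ that lie in
$M$. Extreme weights occur only once, so $M/M'$ has none. It is filtered by
one-dimensional $B$-modules, so a power $z^r$ kills $H(M/M')$. Thus
$z^r\omega\in H(M')$.

By \eqref{res}, the bundle of $c$-forms $\cE(M')$ does not restrict to zero on
$Y$. So for some $w$ with $v_w\in M$, a translate of $v_w$ is nonzero on a
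tangent space $T_yY$. The corresponding translate of $\Om_w$ is transverse to
$Y$ at $y$, and hence to $\bigcap R_j$. Thus $\de(\Om_w,R_1,\dots,R_s)=0$.
Finally, since $v_w\in M$, one of the lines spanning $M$ has a nonzero
$v_w$-coordinate. So $\de_w(Q)=0$. \epf

\bpoint{Proof of (b) in general}\label{thicken}
Translate the $Q_i$ to a configuration of least defect $\de$ at $x$, with
conormal spaces $N_i$. Choose subspaces $N_i'\subset N_i$ whose sum is direct
and equal to $\sum N_i$. Their codimensions $d_i=\dim N_i/N_i'$ add up to $\de$.

The orbit map $G\to X$ is smooth. Using root subgroups, we can therefore choose
morphisms $\gamma_i:\A^{d_i}\to G$ with $\gamma_i(0)=1$ such that the
differential at $(x,0)$ of
$$\phi_i:Q_i^{\rm sm}\times\A^{d_i}\to X,\qquad(q,s)\mapsto\gamma_i(s)q,$$
is injective, with image $(N_i')^\perp$. Let $Q_i'$ be the closure of the image
of $\phi_i$. On a dense open subset of its source, $\phi_i$ is \'etale onto an
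open subset of the smooth locus of $Q_i'$.

The maps $\phi_i$ are transverse at the points $(x,0)$. Transversality is an
open condition on the irreducible variety of tuples $(u_i,g_i)$ with
$g_1\phi_1(u_1)=\dots=g_m\phi_m(u_m)$. So $\de(Q_1',\dots,Q_m')=0$.
By the transverse case, there are $w_i'$ of length $\codim Q_i-d_i$ with
$$\de(Q_i',C_{w_i'})=0,\qquad\prod\si_{w_i'}\neq0 .$$
A general tangent space of $Q_i'$ contains, with codimension $d_i$, a tangent
space of a translate of $Q_i$. Hence $\de(Q_i,C_{w_i'})\leq d_i$.

Let $D$ be an ample class. The nonzero effective class $\prod\si_{w_i'}$ has
dimension at least $\de$, so $\prod(D^{d_i}\si_{w_i'})\neq0$. The factor
$D^{d_i}\si_{w_i'}$ is supported on $\overline\Om_{w_i'}$, so it is a
combination of classes $\si_w$ with $w\geq w_i'$. We may thus choose
$w_i\geq w_i'$ of length $\codim Q_i$ with $\prod\si_{w_i}\neq0$.

It remains to see that $\de(Q,C_w)\leq\de(Q,C_{w'})$ whenever $w\geq w'$.
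The pairs $(y,g)$ with $y\in\overline C_w\cap gQ^{\rm sm}$ form an irreducible
variety. On it, the codimension of $T_y(gQ)+\fb\cdot y$ in $T_yX$ is upper
semicontinuous. Now $\fb\cdot y$ is the tangent space of the cell through $y$.
So the general value of this codimension is $\de(Q,C_w)$, and $\de(Q,C_{w'})$
is one of its values. Hence $\de_{w_i}(Q_i)\leq d_i$, and Theorem~\ref{main}
is proved. \epf

\section{Applications}\label{app}

\bpoint{Schubert cells}
To finish the induction we need the case in which all the $Q_i$ are Schubert
cells. For Grassmannians this is due to Belkale and Vakil \cite{Be,V}. For
completeness we give a proof for all $X$ in good characteristic, by the argument
that produces very stable bundles \cite{La,Gi}.

\tpoint{Lemma}\label{cells}
{\em If $p$ is good and $\si_{w_1}\cdots\si_{w_m}\neq0$, then
$\de(\Om_{w_1},\dots,\Om_{w_m})=0$.}

\bpf General translates of the cells meet, and they are orbits of general Borel
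subgroups $B_1,\dots,B_m$. If they are not transverse at $x$, there are
$\xi_i\in\fu_x\cap\fb_i^\perp$, not all zero, with $\sum\xi_i=0$. Fix distinct
$t_i\in K$, and put $\xi(t)=\sum\xi_i/(t-t_i)$. This lies in $\fu_x$, so it is
nilpotent.

Consider the closed set of all $(B_i,\xi_i)\in T^*(G/B)^m$ for which
$\sum\xi_i=0$ and $\xi(t)$ is nilpotent for all $t$. Let $S$ be a component.
We show that $\dim S\leq\dim(G/B)^m$. Since $S$ is conic, it then either lies
in the zero section or fails to dominate $(G/B)^m$, which proves the lemma.

On a dense open subset of $S\times\PP^1$, the element $\xi(t)$ lies in a single
orbit. By {\bf (F2)} and {\bf (F3)}, there is a rational map $\psi$ from
$S\times\PP^1$ to some $G/P'$ with $\xi(t)\in T^*_{\psi(t)}(G/P')$. Replace $S$
by a smooth dense open subset over which $\psi$ is a morphism and each pair
$(B_i,\psi(t_i))$ stays in one $G$-orbit.

A tangent vector to $S$ gives vectors $a_i\in\fg/\fb_i$, and a section $s$ of
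$\psi^*T(G/P')$ over $\PP^1$. The $G$-orbits in $G/B\times G/P'$ are separable,
so $a_i$ and $s(t_i)$ are induced by one element of $\fg$. The rational form
$\langle\xi(t),s(t)\rangle\,dt$ is regular at $\infty$ because $\sum\xi_i=0$.
Its only possible poles are the $t_i$, with residues $\langle\xi_i,a_i\rangle$.
Hence $\sum\langle\xi_i,a_i\rangle=0$.

So the tautological $1$-form of $T^*(G/B)^m$ vanishes on $S$, and so does its
differential. Thus $S$ is isotropic for a symplectic form, and the bound on
$\dim S$ follows. \epf

\bpoint{Defects: Proofs of Theorems~\ref{rule} and~\ref{criterion}}
Suppose $\prod\si_{w_i}\neq0$. Applying Theorem~\ref{main}(a) to each $Q_i$ in
turn, and then Lemma~\ref{cells}, gives
$\de(Q_1,\dots,Q_m)\leq\sum\de_{w_i}(Q_i)$. By Theorem~\ref{main}(b), equality
holds for some such tuple. This is Theorem~\ref{rule}.

If $\de_w(Q)=0$ then $a_w(Q)>0$, and the structure constants of the Schubert
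basis are nonnegative. So $\prod[Q_i]^{\rm sep}\neq0$ if and only if some tuple
with $\prod\si_{w_i}\neq0$ has all $\de_{w_i}(Q_i)=0$. Theorem~\ref{criterion}
follows. (If $\sum\codim Q_i>\dim X$, both of its conditions fail.) \epf

\bpoint{Multiplicities: Proof of Theorem~\ref{mult}}\label{multpf}
Let $F=K(I)$ and $F_0=K(G^m)$. The local ring $F\otimes_{F_0}F_0^{1/p}$ has
dimension $p^{\dim G^m}$ over $F$. Its residue field has degree
$[F^pF_0:F^p]=p^r$ over $F$, where $r$ is the generic rank of $d\pi$. So its
length is $p^\de$. Further extension of the base field cannot decrease the
multiplicity, so $p^\de\leq\mu$.

For the upper bound, Lemma~\ref{cells} reduces us to showing that
\begin{equation}\label{tri}
\mu(Q,R_1,\dots,R_s)\leq\mu_w(Q)\,\mu(\Om_w,R_1,\dots,R_s)
\end{equation}
when the right side is finite. We may shrink the subvarieties to be smooth.
After enlarging $K$ and replacing $Q$ by a generic translate, $Q\cap C_w$ is a
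nonempty finite scheme of length $\mu_w(Q)$ at each point.

The standard affine chart at $wP$ is $T$-equivariantly a product
$C_w\times\Om_w$ of vector spaces. The cocharacter $\tau$ of
Section~\ref{easy} has positive weights on the first factor and negative weights
on the second. So the following scheme and morphism are defined also at $t=0$:
$$\mathcal Q=\{(a,b,t)\in C_w\times\Om_w\times\A^1:(a,\tau(t)^{-1}b)\in Q\},
\qquad\phi(a,b,t)=(\tau(t)a,b).$$
For $t\neq0$, the map $\phi$ identifies $\mathcal Q_t$ with an open subset of
$\tau(t)Q$. For $t=0$, it is the projection $(Q\cap C_w)\times\Om_w\to\Om_w$.
Locally $\mathcal Q$ is cut out by $\codim Q$ equations, and all its fibers
have that codimension. So $\mathcal Q$ is flat over $\A^1$.

Let $(g_0,\dots,g_s)$ be the geometric generic point of $G^{s+1}$, and impose on
$\mathcal Q$ the conditions $g_0\phi\in g_jR_j$. The resulting family is still
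flat, since the incidence scheme over all of $G^{s+1}$ is smooth over
$\mathcal Q$. Its special fiber is
$$(Q\cap C_w)\times(g_0\Om_w\cap g_1R_1\cap\dots\cap g_sR_s),$$
and every component of this has multiplicity equal to the right side of
\eqref{tri}. Its geometric generic fiber is an open subscheme of an
intersection of generic translates of $Q,R_1,\dots,R_s$. Hence, after a finite
base change, the cycle of the generic fiber is divisible by the left side of
\eqref{tri}. Specialization of cycles \cite[Sect.~20.3]{Fu} preserves
divisibility, which proves \eqref{tri}.

Finally, assume $(*)$. By Theorem~\ref{rule}, $\mu=1$ if and only if $M=1$.
As $\mu\leq M$ are powers of $p$, they are equal when $M\leq p$. \epf

\bpoint{Characteristic $2$: Proof of Proposition~\ref{counter}}
Let $X=\{(x,H):x\in H\subset\PP^3\}$. The quadratic form $q=x_0x_1+x_2x_3$ has
a nondegenerate polar form $b$, which is alternating because $p=2$. Let
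$$Q=\{(x,x^\perp):q(x)=0\}$$
be the surface of points and tangent planes of the quadric. For a plane $\Pi$
and a point $y$, consider the Schubert divisors $D_1=\{x\in\Pi\}$ and
$D_2=\{y\in H\}$. As a scheme, $Q\cap D_1\cap D_2$ is the zero locus of $q$ on
$L=\Pi\cap y^\perp$. For general $\Pi$ and $y$, the line $L$ is general, and we
get two reduced points. So $\de(Q,D_1,D_2)=0$.

When $y\in\Pi$, the intersection $D_1\cap D_2$ is a single Schubert variety, a
translate of some $\overline C_w$. So $\si_w$ is the only Schubert class of
codimension $3$ whose product with $[D_1][D_2]$ is nonzero.

Now let $y\in\Pi$ be a general incident pair. Then $y\in L$, because
$b(y,y)=0$. Since $L\subset y^\perp$ and $b$ is alternating, $b$ vanishes on
$L$. Thus $q|_L$ is the square of a linear form, and $Q$ meets a general
translate of $\overline C_w$ in a double point. Hence $\de_w(Q)>0$, and
$$[Q]^{\rm sep}\,[D_1]^{\rm sep}\,[D_2]^{\rm sep}=0 .$$
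Both theorems therefore fail for $(Q,D_1,D_2)$. \epf

\begin{thebibliography}{BGG}
\bibitem[Be]{Be} P. Belkale, {\em Geometric proofs of Horn and saturation
conjectures}, J. Algebraic Geom. {\bf 15} (2006).
\bibitem[BK]{BK} P. Belkale and S. Kumar, {\em Eigenvalue problem and a new
product in cohomology of flag varieties}, Invent. Math. {\bf 166} (2006).
\bibitem[BGG]{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand,
{\em Differential operators on the base affine space and a study of
$\fg$-modules}, in Lie Groups and Their Representations, Halsted, 1975.
\bibitem[BDP]{BDP} G. Bollen, J. Draisma and R. Pendavingh, {\em Algebraic
matroids and Frobenius flocks}, arXiv:1701.06384.
\bibitem[Br]{Br} R. Bryant, {\em Rigidity and quasi-rigidity of extremal cycles
in Hermitian symmetric spaces}, arXiv:math/0006186.
\bibitem[C]{C} D. Cartwright, {\em Construction of the Lindstr\"om valuation of
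an algebraic extension}, arXiv:1704.08671.
\bibitem[FP]{FP} E. Friedlander and B. Parshall, {\em Cohomology of
infinitesimal and discrete groups}, Math. Ann. {\bf 273} (1986).
\bibitem[Fu]{Fu} W. Fulton, {\em Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem[GGK]{GGK} V. Galgano, F. Gesmundo and H. Keneshlou, {\em Schubert
compactifications of matrix pencils}, arXiv:2610.07164.
\bibitem[Gi]{Gi} V. Ginzburg, {\em The global nilpotent variety is Lagrangian},
Duke Math. J. {\bf 109} (2001).
\bibitem[J1]{J1} J. C. Jantzen, {\em Representations of Lie algebras in prime
characteristic}, in Representation Theories and Algebraic Geometry, Kluwer, 1998.
\bibitem[J2]{J2} J. C. Jantzen, {\em Nilpotent orbits in representation theory},
in Lie Theory, Progr. Math. {\bf 228}, Birkh\"auser, 2004.
\bibitem[Kl]{Kl} S. Kleiman, {\em The transversality of a general translate},
Compositio Math. {\bf 28} (1974).
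\bibitem[Ko]{Ko} B. Kostant, {\em Lie algebra cohomology and the generalized
Borel-Weil theorem}, Ann. of Math. {\bf 74} (1961).
\bibitem[La]{La} G. Laumon, {\em Un analogue global du c\^one nilpotent},
Duke Math. J. {\bf 57} (1988).
\bibitem[Pu]{Pu} K. Purbhoo, {\em Vanishing and nonvanishing criteria in
Schubert calculus}, Int. Math. Res. Not. (2006).
\bibitem[S1]{S1} F. Sottile, {\em Real enumerative geometry and effective
algebraic equivalence}, J. Pure Appl. Algebra {\bf 117/118} (1997).
\bibitem[S2]{S2} F. Sottile, {\em Elementary transversality in the Schubert
calculus in any characteristic}, Michigan Math. J. {\bf 51} (2003).
\bibitem[V]{V} R. Vakil, {\em Schubert induction}, Ann. of Math. {\bf 164}
(2006); arXiv:math/0302296.
\end{thebibliography}
\end{document}
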